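\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large \bf Locus Configurations and Huygens' Principle:\\[1ex] a Proof by Linear Algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.5cm}

\noindent {\bf Abstract.} Chalykh, Feigin and Veselov proved that every locus
configuration of hyperplanes gives huygensian wave equations, and that these
exhaust the huygensian equations with a time-independent potential and rational
Hadamard coefficients. A short proof of both statements is given, for all affine
configurations and with the same bound on the dimension. The first follows from
the fact that a linear map of a finite-dimensional space to itself has a kernel
if it is not onto. The second follows from a residue and a Laurent expansion.
Only Hadamard's classical criterion is quoted. The existence criterion for the
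Baker--Akhiezer function is derived afterwards.

\section*{Introduction}

A hyperbolic equation satisfies {\it Huygens' Principle}, in the sense of
Hadamard \cite{Had}, if its fundamental solution is supported on the light cone.
We consider the equations
\begin{equation}
\label{wave}
(\Box_{N+1}+u(x_1,\ldots,x_n))\varphi=0,\qquad n\le N,
\end{equation}
where $\Box_{N+1}=\partial_0^2-\partial_1^2-\ldots-\partial_N^2$, away from the
singularities of $u$. The simplest huygensian example with $u\ne0$ is
Stellmacher's: $u=2/x_1^2$ with odd $N\ge5$. Further examples were found by
Lagnese and Stellmacher \cite{LS} for $n=1$, by Berest and Veselov \cite{BV94}
for all Coxeter groups, and by Berest and Loutsenko \cite{BL} for $n=2$.

Chalykh, Feigin and Veselov \cite{CFV} described these examples in a uniform way.
A {\it configuration} is a finite, possibly empty, set of distinct hyperplanes
$\ell_j(x)=(\alpha_j,x)+c_j=0$ in ${\bf C}^n$ with $(\alpha_j,\alpha_j)\ne0$,
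taken with integer multiplicities $m_j\ge1$. It is {\it linear} if all $c_j=0$.
We put
\begin{equation}
\label{pot}
u=\sum_j\frac{m_j(m_j+1)(\alpha_j,\alpha_j)}{\ell_j^2},\qquad
A=\prod_j\ell_j^{m_j},\qquad M=\sum_j m_j .
\end{equation}
One speaks of a {\it locus configuration} (the term goes back to \cite{AMM}) if
\begin{equation}
\label{locus}
\sum_{j\ne i}\frac{m_j(m_j+1)(\alpha_j,\alpha_j)(\alpha_i,\alpha_j)^{2q-1}}
{\ell_j^{2q+1}}\equiv0\quad\mbox{on }\ \ell_i=0
\end{equation}
for all $i$ and $q=1,\ldots,m_i$. The main result of \cite{CFV} (Theorems 6.1 and
6.2 there) is the following.

\medskip
{\bf Main Theorem.} {\it 1) If the potential (\ref{pot}) of a locus configuration
is real for real $x$, then the equation (\ref{wave}) satisfies Huygens' Principle
whenever $N$ is odd and $N\ge2M+3$.

2) If an equation (\ref{wave}) satisfies Huygens' Principle and its Hadamard
coefficients are rational, then $u$ is the potential of a locus configuration.
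This configuration is linear if $u$ is homogeneous.}

\medskip
In \cite{CFV} both parts go through the Baker--Akhiezer (BA) function. For the
first part one constructs this function by Chalykh's method \cite{Ch}, proves that
it is unique and symmetric, and extracts the Hadamard coefficients from it. Affine
configurations are reduced to linear ones in ${\bf C}^{n+2}$. A second route,
indicated in \cite{CFV}, combines \cite{Ch} with Berest's theory of hierarchies of
Huygens operators \cite{B98}. The second part uses the same passage to
${\bf C}^{n+2}$, a homogeneity lemma from \cite{B97}, the theorem of Berest and
Veselov on the singularities of the potential \cite{BV98} (see also \cite{BV00}),
and an induction of Duistermaat and Gr\"unbaum \cite{DG}. For later accounts of
the eigenfunctions and intertwining operators see \cite{Ch08,BC}.

The proof below uses no BA function, no intertwining operator, no symmetry or
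homogeneity of the Hadamard coefficients, and no extra dimensions. In Section 1 we
write Hadamard's recursion as a single equation $TF=0$. In Section 2 we show that
for a locus configuration $T$ acts on a finite-dimensional space and is not onto.
This proves the first part, including the bound on $N$, and is the main new point
of the paper. In Section 3 we prove the second part, and the proof of the Main
Theorem ends there. In Section 4 we recover the other basic result of \cite{CFV}:
a linear configuration has a BA function exactly when it is a locus configuration,
and this function then gives the fundamental solution.

Three ideas in Sections 2 and 3 are borrowed, although we prove everything we
need. Lemma 2.1 is Chalykh's \cite{Ch}. The use of vanishing residues is due to
Berest and Veselov \cite{BV98}. The positivity argument in Section 3.2 is that of
\cite[Proposition 3.3]{DG}, written in closed form. We also mention that
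finite-dimensional spaces of theta functions subject to the conditions of
Section 2 are used in \cite{CEO} to find Bloch eigenfunctions, and that the
classical link between Hadamard coefficients and the heat equation is applied to
terminating expansions in \cite{I,BCE}.

\section*{1. Hadamard coefficients and the transport operator.}

Let $u$ be analytic and let $L=-\Delta+u$ act in $x=(x_1,\ldots,x_n)$. The
{\it Hadamard coefficients} $U_\nu(x,\xi)$ are the functions, analytic near
$x=\xi$, which satisfy
\begin{equation}
\label{chain}
U_0=1,\qquad (x-\xi,\partial_x)U_\nu+\nu U_\nu=-\tfrac12LU_{\nu-1}\quad(\nu\ge1).
\end{equation}
They are given by
$U_\nu=-\frac12\int_0^1\tau^{\nu-1}(LU_{\nu-1})(\xi+\tau(x-\xi),\xi)\,d\tau$.
If one of them vanishes identically, so do all the following ones.

The coefficients of $\Box_{N+1}+u$ are defined by the same recursion in $N+1$
variables, and so coincide with these. They do not depend on time, so they vanish
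on the light cone only if they vanish identically. The classical criterion
(\cite{Had,Gun}; see also \cite[Section II]{BL}) therefore takes the following form.

\medskip
{\bf Hadamard's criterion.} {\it The equation (\ref{wave}) with real $u$ satisfies
Huygens' Principle if and only if $N=2d+1$ is odd and $U_d\equiv0$. Its forward
fundamental solution is then
\begin{equation}
\label{fund}
\frac1{2\pi^d}\sum_{\nu=0}^{d-1}2^{-\nu}U_\nu(x,\xi)\,\delta_+^{(d-1-\nu)}(\gamma),
\qquad \gamma=(x_0-\xi_0)^2-\sum_{i=1}^N(x_i-\xi_i)^2 .
\end{equation}}

Fix a point $\xi$ where $u$ is regular, introduce an auxiliary variable $t$, and put
$$
T=t\partial_t+(x-\xi,\partial_x)+\frac t2L,\qquad
G=t^{-n/2}\exp\left(-\frac{(x-\xi)^2}{2t}\right).
$$
Since $2\partial_tG=\Delta G$ and $t\nabla G=-(x-\xi)G$, for any $F(x,t)$ we have
\begin{equation}
\label{heat}
G\cdot TF=\frac t2\,(2\partial_t+L)(GF).
\end{equation}

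{\bf Lemma 1.1.} {\it Let $F=\sum_{\nu\ge0}t^\nu F_\nu(x)$, with all $F_\nu$
analytic at $\xi$. Then $TF=0$ if and only if $F_\nu=F_0(\xi)\,U_\nu(\cdot,\xi)$
for all $\nu$.}

{\bf Proof.} The equation $TF=0$ consists of $(x-\xi,\partial_x)F_0=0$ and the
recursion (\ref{chain}) for the $F_\nu$. The operator $(x-\xi,\partial_x)+\nu$
multiplies the Taylor terms of degree $i$ at $\xi$ by $i+\nu$. Hence $F_0$ is
constant, and it determines all the other $F_\nu$.

\section*{2. Locus configurations give Huygens' Principle.}

Given a configuration, rescale the $\ell_j$ so that $(\alpha_j,\alpha_j)=1$. For a
chosen hyperplane, of multiplicity $m=m_j$, we use orthonormal affine coordinates
$(s,y)$ with $s=\ell_j$. Near a generic point of the hyperplane
\begin{equation}
\label{local}
L=L_0-\Delta_y+\sum_{i\ge0}u_i(y)s^i,\qquad
L_0=-\partial_s^2+\frac{m(m+1)}{s^2},
\end{equation}
and
\begin{equation}
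\label{lambda}
L_0s^i=\lambda(i)s^{i-2},\qquad \lambda(i)=(m+i)(m+1-i).
\end{equation}
The left side of (\ref{locus}) is a non-zero constant multiple of $u_{2q-1}$. So
the locus equations for this hyperplane read
\begin{equation}
\label{odd}
u_1=u_3=\ldots=u_{2m-1}=0 .
\end{equation}

{\bf Definition.} {\it A meromorphic function is admissible along the hyperplane
if all the exponents in its Laurent expansion in $s$ belong to
$$
I=\{-m,-m+2,\ldots,m-2\}\cup\{m,m+1,m+2,\ldots\}.
$$
It is admissible if this holds for every hyperplane of the configuration and it
has no other poles.}

Note that $A\phi$ is entire for every admissible $\phi$, and admissible for every
entire $\phi$.

\medskip
{\bf Lemma 2.1} (Chalykh \cite{Ch}). {\it For a locus configuration $L$ takes
admissible functions to admissible functions.}

{\bf Proof.} The only $i\in I$ with $i-2\notin I$ are $-m$ and $m+1$, the roots of
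$\lambda$. So $L_0$ preserves admissibility along the hyperplane. Clearly
$\Delta_y$ does too. By (\ref{odd}), each remaining term of (\ref{local}) raises the
exponents by an even number or by more than $2m$, and such shifts map $I$ into itself.

\medskip
The {\it degree} of a rational function is the degree of its numerator minus that of
its denominator. Differentiation lowers it by at least one, and the potential
(\ref{pot}) has degree at most $-2$.

\medskip
{\bf Theorem 2.2.} {\it For any locus configuration $U_{M+1}\equiv0$.}

{\bf Proof.} Fix $\xi$ with $A(\xi)\ne0$, and count degrees with $\deg x_i=1$,
$\deg t=2$. Let $V$ be the finite-dimensional space of the functions
$$
F=\frac{P(x,t)}{A(x)},\qquad P\ \mbox{ a polynomial},\quad \deg P\le2M,
$$
such that $GF$ is admissible for all $t>0$.

{\it $T$ maps $V$ into itself.} Indeed, $G\cdot TF$ is admissible by (\ref{heat})
and Lemma 2.1. In particular $A\cdot TF$, which is polynomial in $t$ and rational in
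$x$, has no poles and so is a polynomial. Its degree is at most $2M$, because none of
the three terms of $T$ raises the degree.

{\it This map is not onto.} Every function $TF$ vanishes at the point $x=\xi$, $t=0$,
since each term of $T$ has a factor $t$ or $x_i-\xi_i$. But the function $A=A^2/A$
belongs to $V$ and does not vanish there.

Hence $TF=0$ for some non-zero $F\in V$. By Lemma 1.1, $F$ is a non-zero multiple of
$\sum t^\nu U_\nu(\cdot,\xi)$. Since $P$ contains no power of $t$ above $t^M$, the
theorem follows.

\medskip
If $N=2d+1\ge2M+3$, then $d\ge M+1$ and $U_d\equiv0$. By Hadamard's criterion this
proves the first part of the Main Theorem.

\medskip
{\bf Example.} For $u=2/x^2$ the space $V$ is spanned by $x$ and $F=\xi-t/x$. One
finds $Tx=x-F$ and $TF=0$. Thus $U_1=-1/(x\xi)$ and $U_2=0$.

\medskip
\noindent{\it Remark.} The conditions $TF=0$, $F(\xi,0)=1$ form a linear system for
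the coefficients of $P$. It depends rationally on $\xi$ and has a unique solution. So
the $U_\nu$ are rational in $(x,\xi)$, and the next theorem is an exact converse.

\section*{3. Huygens' Principle gives locus configurations.}

{\bf Theorem 3.1.} {\it If the Hadamard coefficients are rational and only finitely
many of them are non-zero, then $u$ is the potential of a locus configuration.}

\medskip
With Hadamard's criterion this gives the second part of the Main Theorem. (If $u$ is
homogeneous, its polar set is a cone, so the configuration is linear.)

Let $U_r$ be the last non-zero coefficient. The equations (\ref{chain}) with $\nu=1$
and $\nu=r+1$ are
\begin{equation}
\label{ends}
u=-2\bigl((x-\xi,\partial_x)U_1+U_1\bigr),\qquad LU_r=0 .
\end{equation}
In particular $u$ is rational. Call $\xi\in{\bf C}^n$ {\it generic} if $u$ is regular
at $\xi$ and $U_1,\ldots,U_r$ are regular at $(\xi,\xi)$. Such points form a dense open
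set. The proof has two steps.

\medskip
\noindent{\bf 3.1. The form of the potential.}

On a complex line through a generic point the first equation (\ref{ends}) becomes
$$
u(\xi+\tau v)=-2\frac{d}{d\tau}\bigl[\tau\,U_1(\xi+\tau v,\xi)\bigr].
$$
Thus {\it $u$ has no residues on such a line}. This applies to almost every line
through any given point of ${\bf C}^n$. The second equation gives $u=\Delta w/w$ for a
non-zero rational function $w=U_r(\cdot,\xi)$. Hence $\deg u\le-2$.

Let $S$ be an irreducible component of the polar set of $u$. We work near a smooth
point of $S$ which lies on no other component of the zeros or poles of $u$ and $w$. Let
$f=0$ be a local equation of $S$ with $df\ne0$, and let $\mu\in{\bf Z}$ be the order of
$w$ along $S$. Then
\begin{equation}
\label{pole}
u=\frac{\Delta w}{w}=\frac{\mu(\mu-1)(\nabla f,\nabla f)}{f^2}+O(f^{-1}).
\end{equation}
A simple pole would give a non-zero residue on every transversal line. So the pole is
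double, and we may choose the holomorphic function $f$ so that $u=f^{-2}$ exactly.

For $p\in S$ and a transversal direction $v$ we have
$f(p+\tau v)=\tau\,\partial_vf(p)+\frac12\tau^2\partial_v^2f(p)+\ldots$, whence
$$
\mathop{\rm res}_{\tau=0}\,u(p+\tau v)=-\frac{\partial_v^2f(p)}{(\partial_vf(p))^3}.
$$
This is zero for almost all $v$, so {\it all second derivatives of $f$ vanish on $S$}.
Therefore $\nabla f$ is a constant vector $\alpha\ne0$ along $S$, and $S$ is a
hyperplane $\ell=(\alpha,x)+c=0$. Moreover, $f-\ell$ vanishes on $S$ together with its
first and second derivatives, so $u=\ell^{-2}+O(1)$.

Comparison with (\ref{pole}) gives $\mu(\mu-1)(\alpha,\alpha)=1$. Hence
$(\alpha,\alpha)\ne0$ and $\mu(\mu-1)=m(m+1)$ with an integer $m\ge1$, that is,
$$
u=\frac{m(m+1)(\alpha,\alpha)}{\ell^2}+O(1).
$$
Subtracting these terms for all $S$ from $u$ leaves a rational function of negative
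degree with no poles, which must be zero. So $u$ has the form (\ref{pot}).

\medskip
\noindent{\bf 3.2. The locus equations.}

Choose one of the hyperplanes and use the notation (\ref{local}), (\ref{lambda}). We
have to prove (\ref{odd}). Fix a generic point $\xi$. Its coordinates $(\sigma,\eta)$
satisfy $\sigma\ne0$. By Lemma 1.1 and (\ref{heat}), the function
$$
K=G\sum_{\nu=0}^rt^\nu U_\nu=\sum_iK_i(y,t)s^i
$$
satisfies $(2\partial_t+L)K=0$. In terms of the Laurent coefficients,
\begin{equation}
\label{rec}
\lambda(i)K_i=\sum_{a\ge2}B_aK_{i-a},
\end{equation}
where $B_2=\Delta_y-2\partial_t-u_0$ and $B_a=-u_{a-2}$ for $a\ge3$. The lowest
exponent in $K$ is a root of $\lambda$ by (\ref{rec}), and it is not positive because
$U_0=1$. So it equals $-m$.

Now $\lambda(i)>0$ for $-m<i\le m$, while $\lambda(m+1)=0$. Express
$K_{-m+1},\ldots,K_m$ through $K_{-m}$ by (\ref{rec}), and substitute them into the
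equation with $i=m+1$. The result is
\begin{equation}
\label{words}
\sum c_{a_1\ldots a_q}\,B_{a_1}\cdots B_{a_q}K_{-m}=0,\qquad c_{a_1\ldots a_q}>0,
\end{equation}
where the sum is over all sequences of integers $a_i\ge2$ with
$a_1+\ldots+a_q=2m+1$.

Put $G_0=G|_{s=0}$. Each $K_i$ has the form $G_0g$, where $g$ is a Laurent polynomial
in $t$ with coefficients rational in $y$. By the {\it leading term} of $G_0g$ we mean
the term of $g$ with the lowest power of $t$. Direct differentiation gives
$$
B_2(G_0g)=G_0\left(-\frac{\sigma^2}{t^2}+\frac{1-2(y-\eta,\partial_y)}{t}+B_2\right)g .
$$
Thus $B_2$ multiplies the leading term by $-\sigma^2/t^2$. The other $B_a$ are
multiplications by functions of $y$ alone.

Suppose that (\ref{odd}) fails. Let $b$ be the least odd index with $B_b\ne0$, so that
$h=(2m+1-b)/2$ is a non-negative integer. Every product in (\ref{words}) contains an odd
index. Hence a non-zero product has at most $h$ factors $B_2$, and it has exactly $h$
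only if it is one of $B_2^iB_bB_2^{h-i}$, $0\le i\le h$. Each of these products multiplies
the leading term of $K_{-m}$ by the same non-zero function $B_b\,(-\sigma^2/t^2)^h$, and
the other products give only higher powers of $t$. Since the coefficients in
(\ref{words}) are positive, the sum is not zero. This contradiction proves Theorem 3.1
and completes the proof of the Main Theorem.

\section*{4. Linear configurations and the BA function.}

In this section the configuration is linear and $(\alpha_j,\alpha_j)=1$. In our terms
the definition of \cite{CFV} reads as follows.

\medskip
{\bf Definition.} {\it A BA function is a function
$\psi(k,x)=P(k,x)A(k)^{-1}e^{(k,x)}$, defined for $x$ in a non-empty open set, which is
admissible as a function of $k$, and in which $P$ is a polynomial in $k$ with highest
homogeneous part $A(k)$.}

\medskip
{\bf Theorem 4.1} (\cite{CFV}). {\it A linear configuration has a BA function if and only
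if it is a locus configuration. This function is unique, is symmetric in $k$ and $x$,
satisfies $L\psi=-k^2\psi$, and equals
$$
\psi(k,x)=\sum_{\nu=0}^MU_\nu(x,k)\,e^{(k,x)},
$$
where $U_\nu(x,k)$ is homogeneous of degree $-\nu$ in $k$. In particular, $\psi$
determines the fundamental solution (\ref{fund}).}

\medskip
We follow the usual scheme, in which uniqueness yields the differential equation
\cite{K,ChV,CFV}. Its two technical lemmas (\cite[Section 5.2]{CFV}) are replaced here by
one Wronskian. The coordinates $(s,y)$ now refer to $k$, with $s=(\alpha_j,k)$, and we
put $z=(\alpha_j,x)$.

\medskip
{\bf Lemma 4.2.} {\it Let $R(k)$ be a finite sum of homogeneous rational functions. If
$z\ne0$ and $Re^{(k,x)}$ is admissible along $s=0$, then the highest homogeneous
component $R^0$ of $R$ has no pole along $s=0$.}

{\bf Proof.} Let a bar denote the substitution $s\to-s$, and let $\phi=Re^{sz}$.
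Admissibility gives $\phi=O(s^{-m})$ and $\bar\phi=(-1)^m\phi+O(s^{m+1})$. So
$$
W=\phi_s\bar\phi-\phi\,(\bar\phi)_s=2zR\bar R+R_s\bar R-R\,(\bar R)_s
$$
has no pole along $s=0$. Neither have its homogeneous components, which are linear
combinations of the dilations $W(\tau k)$. The highest of them is $2zR^0\overline{R^0}$,
and the lemma follows.

\medskip
In particular, for a polynomial $Q(k)$ and $A(x)\ne0$,
\begin{equation}
\label{vanish}
\frac{Q(k)}{A(k)}e^{(k,x)}\ \mbox{ admissible},\quad \deg Q<M
\qquad\Longrightarrow\qquad Q=0 .
\end{equation}

{\bf Proof of Theorem 4.1.} Suppose that $\psi=Re^{(k,x)}$ is a BA function. Write
$R=1+R_1+\ldots+R_M$, with $R_\nu$ homogeneous of degree $-\nu$ in $k$. Admissibility is a
linear system for the lower coefficients of $P$, depending polynomially on $x$. By
(\ref{vanish}) its matrix has full column rank whenever $A(x)\ne0$. The system is solvable
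on an open set, so the minors expressing solvability vanish identically. By Cramer's rule
$R$ is unique, rational in $x$, and regular in $x$ where $A(x)\ne0$. Uniqueness gives
$\psi(\tau k,x/\tau)=\psi(k,x)$, so $R_\nu$ is also homogeneous of degree $-\nu$ in $x$.

Next we find $R_1$. As we saw in Lemma 2.1, $L_0$ preserves admissibility along $s=0$; this
does not use the locus equations. In
$$
(L_0+z^2)\psi=(L_0R-2z\partial_sR)\,e^{(k,x)}
$$
the first factor on the right has degree at most $-2$, and its component of degree $-2$ is
$m(m+1)s^{-2}-2z\partial_sR_1$. By Lemma 4.2 this component has no pole along $s=0$. Hence
neither has $R_1+m(m+1)/(2zs)$. A rational function of negative degree with no poles is
zero, so
$$
R_1=-\sum_j\frac{m_j(m_j+1)}{2(\alpha_j,k)(\alpha_j,x)},\qquad 2(k,\partial_x)R_1=u(x).
$$
It follows that in $(L+k^2)\psi=(LR-2(k,\partial_x)R)\,e^{(k,x)}$ the first factor has
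negative degree in $k$. This function is admissible in $k$, since $L$ acts on $x$ only, so
it vanishes by (\ref{vanish}). Thus $2(k,\partial_x)R_\nu=LR_{\nu-1}$ for all $\nu\ge1$,
where $R_\nu=0$ for $\nu>M$. By Euler's identity $(x,\partial_x)R_\nu=-\nu R_\nu$, this is the
recursion (\ref{chain}) with $\xi=k$. Therefore
\begin{equation}
\label{RU}
R_\nu(k,x)=U_\nu(x,k),
\end{equation}
and Theorem 3.1 gives the locus equations.

Conversely, take a locus configuration and let $L_k$ be the operator $L$ acting in $k$. As
in \cite{Ch}, we use Berest's formula \cite{B2}:
$$
\psi=\frac{(L_k+x^2)^M\bigl[A(k)e^{(k,x)}\bigr]}{(-2)^MM!\,A(x)} .
$$
This function is admissible by Lemma 2.1. On the factor in front of the exponential,
$L_k+x^2$ acts as $L_k-2(x,\partial_k)$. So the highest component of this factor in the
numerator is $(-2)^M(x,\partial_k)^MA(k)=(-2)^MM!\,A(x)$, and $\psi$ is a BA function.

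Finally, $(L_k+x^2)\psi=0$ by Lemma 2.1 and (\ref{vanish}). This says
$2(x,\partial_k)R_\nu=L_kR_{\nu-1}$, which gives $R_\nu(k,x)=U_\nu(k,x)$ in the same way as
before. Comparison with (\ref{RU}) proves the symmetry, and with it the theorem.

\section*{5. Concluding remarks.}

{\bf 5.1.} Theorems 2.2 and 3.1 do not use the reality of $u$, and they hold for any complex
Euclidean structure. Applied to the complexified Minkowski space, they describe all
potentials, time-dependent or not, whose Hadamard sequence is rational and terminates. This
is the extension noted at the end of Section 6 of \cite{CFV}.

\medskip
\noindent{\bf 5.2.} It is conjectured in \cite{CFV} that the rationality assumption in
Theorem 3.1 can be dropped. Our argument uses this assumption and does not settle the
conjecture.

\begin{thebibliography}{99}

\bibitem{AMM} H. Airault, H.P. McKean, J. Moser, {\it Rational and elliptic solutions of the
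Korteweg--de Vries equation and a related many-body problem.} Comm. Pure Appl. Math. {\bf 30}
(1977), 95--148.

\bibitem{B97} Yu. Berest, {\it Solution of a restricted Hadamard problem on Minkowski spaces.}
Comm. Pure Appl. Math. {\bf 50} (1997), 1019--1052.

\bibitem{B98} Yu. Berest, {\it Hierarchies of Huygens' operators and Hadamard's conjecture.}
Acta Appl. Math. {\bf 53} (1998), 125--185.

\bibitem{B2} Yu. Berest, {\it Huygens' principle and the bispectral problem.} In: The
Bispectral Problem, CRM Proc. Lecture Notes {\bf 14}, AMS, 1998, 11--30.

\bibitem{BC} Yu. Berest, O. Chalykh, {\it Deformed Calogero--Moser operators and ideals of
rational Cherednik algebras.} arXiv:2002.08691.

\bibitem{BCE} Yu. Berest, T. Cramer, F. Eshmatov, {\it Heat kernel coefficients for
two-dimensional Schr\"odinger operators.} Comm. Math. Phys. {\bf 283} (2008), 853--860.

\bibitem{BL} Yu. Berest, I. Loutsenko, {\it Huygens' principle in Minkowski spaces and soliton
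solutions of the Korteweg--de Vries equation.} Comm. Math. Phys. {\bf 190} (1997), 113--132;
solv-int/9704012.

\bibitem{BV94} Yu. Berest, A.P. Veselov, {\it Hadamard's problem and Coxeter groups: new
examples of Huygens' equations.} Funct. Anal. Appl. {\bf 28} (1994), 3--12.

\bibitem{BV98} Yu. Berest, A.P. Veselov, {\it On the singularities of potentials of exactly
soluble Schr\"odinger equations and on Hadamard's problem.} Russian Math. Surveys {\bf 53}:1
(1998), 208--209.

\bibitem{BV00} Yu. Berest, A.P. Veselov, {\it On the structure of singularities of integrable
Schr\"odinger operators.} Lett. Math. Phys. {\bf 52} (2000), 103--111.

\bibitem{Ch} O.A. Chalykh, {\it Darboux transformations for multidimensional Schr\"odinger
operators.} Russian Math. Surveys {\bf 53}:2 (1998), 377--379.

\bibitem{Ch08} O.A. Chalykh, {\it Algebro-geometric Schr\"odinger operators in many
dimensions.} Phil. Trans. R. Soc. A {\bf 366} (2008), 947--971.

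\bibitem{CEO} O.A. Chalykh, P. Etingof, A. Oblomkov, {\it Generalized Lam\'e operators.}
Comm. Math. Phys. {\bf 239} (2003), 115--153; math/0212029.

\bibitem{CFV} O.A. Chalykh, M.V. Feigin, A.P. Veselov, {\it Multidimensional Baker--Akhiezer
functions and Huygens' Principle.} Comm. Math. Phys. {\bf 206} (1999), 533--566;
math-ph/9903019.

\bibitem{ChV} O.A. Chalykh, A.P. Veselov, {\it Commutative rings of partial differential
operators and Lie algebras.} Comm. Math. Phys. {\bf 126} (1990), 597--611.

\bibitem{DG} J.J. Duistermaat, F.A. Gr\"unbaum, {\it Differential equations in the spectral
parameter.} Comm. Math. Phys. {\bf 103} (1986), 177--240.

\bibitem{Gun} P. G\"unther, {\it Huygens' Principle and Hyperbolic Equations.} Academic Press,
1988.

\bibitem{Had} J. Hadamard, {\it Lectures on Cauchy's Problem in Linear Partial Differential
Equations.} Yale University Press, 1923.

\bibitem{I} P. Iliev, {\it Finite heat kernel expansions on the real line.} math-ph/0504046.

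\bibitem{K} I.M. Krichever, {\it Methods of algebraic geometry in the theory of non-linear
equations.} Russian Math. Surveys {\bf 32}:6 (1977), 185--213.

\bibitem{LS} J.E. Lagnese, K.L. Stellmacher, {\it A method of generating classes of Huygens'
operators.} J. Math. Mech. {\bf 17} (1967), 461--472.

\end{thebibliography}

\end{document}
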